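# Constant-factor approximation algorithms for sum-of-radii clustering under fairness and other mergeable constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clusterings of personal data often have to obey side constraints. Each cluster may have to be large, or diverse, or contain every protected group in prescribed proportions. These constraints are *mergeable*: the union of two disjoint feasible clusters is feasible. For the $k$-sum-of-radii objective, the known constant-factor approximations for general mergeable constraints take time exponential in $k$. For fairness, polynomial-time algorithms were known only in two special cases, with ratios $144+\epsilon$ and $180+\epsilon$.

We give polynomial-time constant-factor approximations for all mergeable constraints.

- We present a deterministic polynomial-time $4$-approximation for $k$-sum-of-radii and $k$-sum-of-diameters. It never violates the constraint and accesses it only through a membership oracle.
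- We show that one partition into $3k$ cells summarizes the input for all mergeable constraints at once. This gives $O(1)$-approximations in time linear in $n$, and a fully dynamic algorithm for fair clustering whose update time does not depend on $n$.
- In quasi-polynomial time we obtain the ratio $2+\epsilon$. For $k$-sum-of-diameters this is best possible under standard assumptions.

## 1 Introduction

When the points to be clustered describe people, small clusters are not the only goal. A cluster with few members may reveal who they are, and a cluster dominated by one group may lead to unequal treatment. Constraints that rule out such clusters have been studied intensively since the work of Chierichetti et al. [14].

We consider the following setting. The input is a set $P$ of $n$ points with a metric $d$, in which distinct points may have distance $0$, and an integer $k\le n$. A membership oracle describes a family $\mathcal F$ of nonempty subsets of $P$, the *feasible sets*. A *feasible clustering* is a partition of $P$ into at most $k$ feasible sets. For $C\subseteq P$ let
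$$\mathrm{rad}(C)=\min_{c\in P}\max_{p\in C}d(c,p),\qquad \mathrm{diam}(C)=\max_{p,q\in C}d(p,q).$$
The *$k$-sum-of-radii* problem asks for a feasible clustering that minimizes the sum of the radii. The *$k$-sum-of-diameters* problem asks the same for diameters.

The family $\mathcal F$ is *mergeable* if $C\cup C'\in\mathcal F$ for all disjoint $C,C'\in\mathcal F$. Examples are:

- *Fair representation* [7, 8]. We are given groups $P_1,\dots,P_\ell\subseteq P$, which may overlap, and require $\alpha_i|C|\le|C\cap P_i|\le\beta_i|C|$ for all $i$.
- *Privacy and diversity.* Each cluster needs a minimum number of points, of points from each group, or of distinct groups.
- *Must-link constraints.* Given pairs of points may not be separated.
- Any conjunction of these.

For a mergeable family a feasible clustering exists if and only if $P\in\mathcal F$, and we assume this.

Without constraints, both problems have had polynomial-time constant-factor approximations for two decades [13]. For arbitrary mergeable constraints, the known algorithms are exponential in $k$ [5, 11, 16, 19]. In polynomial time one can handle lower bounds on the cluster sizes [2, 9], and Bagheri Nezhad, Bandyapadhyay and Chen [4] handled two special cases of fairness. To our knowledge, the following question has remained open, even for fair representation with three disjoint groups.

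> *Can sum-of-radii clustering be approximated within a constant factor in polynomial time under general fairness constraints, or even under every mergeable constraint?*

### 1.1 Our results

We answer both parts affirmatively; see Table 1. Throughout, $\mathrm{OPT}$ is the optimal sum of **radii** of a feasible clustering, and $\mathrm{cost}(\mathcal C)$ is the sum of the **diameters** of the sets in $\mathcal C$. Any point of $C$ can serve as a center of radius at most $\mathrm{diam}(C)$. Hence a feasible clustering of cost at most $\alpha\,\mathrm{OPT}$ is an $\alpha$-approximation for both problems.

| Constraint | Earlier work (radii) | This paper (radii and diameters) |
|---|---|---|
| two groups, ratio in $[1/t,t]$, integer $t$ | $144+\epsilon$ in polynomial time [4] | **4** in polynomial time |
| $\ell$ groups, equal shares | $180+\epsilon$ in polynomial time [4] | **4** in polynomial time |
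| fair representation | only in time exponential in $k$ | **4** in polynomial time; **$O(1)$** fully dynamic |
| any mergeable constraint | $6+\epsilon$ [11], $4+\epsilon$ [5], $8/3+\epsilon$ [19], in time exponential in $k$ | **4** in polynomial time; **$2+\epsilon$** in quasi-polynomial time |

*Table 1: Approximation ratios. The earlier ratios are quoted from memory, and no proof depends on them.*

**Polynomial time.** Our main result, Theorem 5, is a deterministic algorithm that returns a feasible clustering of cost at most $4\,\mathrm{OPT}$. The ratio does not depend on the number of groups or on the required proportions.

**Linear time and dynamic input.** Suppose that all nonzero distances lie in $[1,\Delta]$. We obtain an $O(1)$-approximation in time $O(nk\log(k\Delta)+k^5)$, see Theorem 9. For fair representation with $\ell$ groups we maintain it under insertions and deletions in expected time $\mathrm{poly}(k,\ell)\log(2\Delta)$, see Theorem 11.

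**Quasi-polynomial time.** Theorem 15 gives the ratio $2+\epsilon$. For diameters, any ratio below $2$ is NP-hard even without constraints [15]. We do not determine the best polynomial-time ratio, which for diameters lies between $2$ and $4$ unless $\mathsf P=\mathsf{NP}$.

### 1.2 Technical overview

**Bi-criteria solutions and merging.** We start from the approach that Fichtenberger, Henzinger and Wiese [17] developed for unconstrained dynamic clustering. They raise dual variables against the balls of the metric to obtain a cheap solution with too many clusters. A second stage then groups these clusters into $k$, and the costs of the two stages add up.

The second stage only forms unions of whole clusters, so it preserves every mergeable constraint. It therefore suffices to find a cheap partition into *any number* of feasible sets.

**Repairing infeasible sets.** An infeasible set is not a union of optimal clusters, so some optimal ball has points both inside and outside it. This justifies raising a dual variable for each infeasible part of the current partition, as in moat growing [1, 21]. When the dual variables have paid for a ball, we unite all parts that meet it.

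One part can help to pay for many balls, so we do not try to bound the total price of the balls we buy. To bound a *diameter* we need only one chain of balls between two points. We show that there is a chain such that, at every moment, each part pays for at most two of its balls (Lemma 3).

**One dual for both stages.** We run the second stage as a continuation of the first, with the same partially paid balls. The chain lemma then covers both stages at once, which gives the ratio $4$.

**Summaries.** For speed we apply the paradigm of [17] a second time. A cheap *unconstrained* partition into $3k$ cells is computed without looking at $\mathcal F$. Forbidding clusters to split its cells loses only a constant factor, so we can run the main algorithm on the cells. We compute the cells with a simplified version of the local "half-tight" test of [17].

Related work is discussed in Appendix A, and the proofs are in Appendices B to D.

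## 2 Algorithm for mergeable constraints

A *ball* is a pair $B=(c,r)$ with $c\in P$ and $r=d(c,p)$ for some $p\in P$. We identify it with the set $\{q\in P:d(c,q)\le r\}$ and write $r(B)=r$. There are at most $n^2$ balls.

Fix an optimal clustering $C^*_1,\dots,C^*_{k^*}$ for the sum of radii, where $k^*\le k$. Choose balls $B^*_i\supseteq C^*_i$ with $r(B^*_i)=\mathrm{rad}(C_i^*)$, numbered so that $B_1^*$ has the largest radius.

**Prices.** We perform one *run* for each ball $A$, which is our guess for $B_1^*$, and return the cheapest result. Let $R=r(A)$. The run uses only the balls of radius at most $R$. The *price* of $A$ is $0$, and the price of any other ball is its radius.

**Steps.** The run maintains a partition $\mathcal P$ of $P$, initially into singletons, and a *load* for each ball, initially $0$. Let $\mathcal P[B]$ be the set of parts that meet $B$. We call $B$ *split* if $|\mathcal P[B]|\ge2$.

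As long as $\mathcal P$ is not a feasible clustering, we perform a step. It has a *demand* $D$ and assigns a *rate* to each ball.

- If some part is infeasible, it is a *repair step*. The demand is the number of infeasible parts. The rate of a split ball is the number of infeasible parts that it meets. All other balls have rate $0$.
- Otherwise $|\mathcal P|>k$, and it is a *reduce step*. The demand is $|\mathcal P|-k$, and the rate of $B$ is $|\mathcal P[B]|-1$.

If all rates are $0$, we abandon the run. Otherwise let
$$\delta=\min_{B:\ \mathrm{rate}(B)>0}\frac{\mathrm{price}(B)-\mathrm{load}(B)}{\mathrm{rate}(B)} .$$
We add $\delta\cdot\mathrm{rate}(B)$ to the load of every ball $B$. Then we *buy* one ball that attains the minimum, which means that we replace the parts meeting it by their union. Loads never exceed prices, and a ball's load equals its price when it is bought.

**Lemma 1.** *A run has at most $n-1$ steps, buys no ball twice, and performs all repair steps before all reduce steps. It takes $O(n^3)$ arithmetic operations on numbers of polynomial length and $O(n)$ oracle calls.*

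From now on we consider the run with $A=B_1^*$. Suppose it performs $m$ steps. Write $\mathcal P_j$ for the partition before step $j$, and $D_j$, $\mathrm{rate}_j$, $\delta_j$ and $B_j$ for the demand, rates, increment and bought ball of that step. The demands give a lower bound on the optimum.

**Lemma 2.** *The run is not abandoned, and $\sum_{j=1}^m\delta_jD_j\le\mathrm{OPT}-R$.*

For the upper bound assume $m\ge1$. The last step may overshoot and leave fewer than $k$ parts, so we first analyze $\mathcal P_m$. The next lemma is the core of the argument.

**Lemma 3.** *Let $C\in\mathcal P_m$ and $u,v\in C$. There is a set $I\subseteq\{1,\dots,m-1\}$ with the following properties.*

1. *$B_i\subseteq C$ for all $i\in I$, and $d(u,v)\le2\sum_{i\in I}r(B_i)$.*
2. *For every $j<m$, each part of $\mathcal P_j$ meets at most two of the balls $B_i$ with $i\in I$ and $i\ge j$.*

**Lemma 4.** *We have $\mathrm{cost}(\mathcal P_m)\le4\sum_{j<m}\delta_jD_j+2R$.*

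The last step adds at most $2R$ to the cost. The two additive terms are cancelled by the $R$ that we saved in Lemma 2.

**Theorem 5.** *For every mergeable constraint, a feasible clustering of cost at most $4\,\mathrm{OPT}$ can be computed deterministically with $O(n^5)$ arithmetic operations and $O(n^3)$ oracle calls. In particular, $k$-sum-of-radii and $k$-sum-of-diameters have polynomial-time $4$-approximations under every such constraint.*

## 3 Algorithms based on a summary

A *summary* is a partition $\mathcal S$ of $P$ into *cells*, with a representative $c_S\in S$ for each cell $S$. Its *weight* is $\omega=\sum_{S\in\mathcal S}\max_{p\in S}d(c_S,p)$.

Call a set of representatives feasible if the union of their cells is in $\mathcal F$. This constraint is again mergeable. We apply Theorem 5 to the representatives and then replace each representative by its cell.

**Lemma 6.** *The result is a feasible clustering of $P$ of cost at most $8\,\mathrm{OPT}+10\,\omega$.*

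It remains to compute a small summary of low weight. In this section all nonzero distances lie in $[1,\Delta]$.

**Pivots.** Fix a *scale* $z>0$ and let $U_1=P$. As long as $U_i\neq\emptyset$, round $i$ does the following.

1. Choose any *pivot* $p_i\in U_i$.
2. Let $t_i$ be the largest integer $t\ge1$ such that at least $t$ of $p_1,\dots,p_i$ are within distance $tz$ of $p_i$.
3. Let $X_i=\{p\in U_i:d(p_i,p)\le t_iz\}$ and $U_{i+1}=U_i\setminus X_i$.

We stop after at most $3k$ rounds. The scale *succeeds* if no point is left. Step 2 inspects only balls around $p_i$, yet it limits the number of pivots in every ball.

**Lemma 7.** *After any number of rounds, every ball $B$ contains at most $2r(B)/z+1$ pivots. Hence there are at most $2\,\mathrm{OPT}/z+k$ pivots, and every scale $z\ge\mathrm{OPT}/k$ succeeds.*

Let $z_0$ be the largest power of two below $1/(3k)$. We try all powers of two in $[z_0,2\Delta]$. The largest of them succeeds in one round.

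**Lemma 8.** *Given the pivots and the numbers $t_i$ of the smallest successful scale, we can group its sets $X_i$ in time $O(k^2)$ into a summary with at most $3k$ cells and weight at most $12\,\mathrm{OPT}$.*

**Theorem 9.** *For every mergeable constraint, a feasible clustering of cost at most $128\,\mathrm{OPT}$ can be computed deterministically in time $O(nk\log(k\Delta)+k^5)$ with $O(k^3)$ oracle calls.*

### 3.1 Dynamic algorithm

Now points are inserted and deleted by an oblivious adversary. We assume that the constraint is *additive*: each point $p$ carries a vector $a(p)\in\mathbb Z^\ell$, and the feasibility of $C$ can be decided from $\sum_{p\in C}a(p)$ in time $O(\ell)$. Fair representation is additive, with one coordinate per group and one for the size.

Each point receives an independent, uniformly random rank in $[0,1]$ when it is inserted. We always choose as $p_i$ the point of smallest rank in $U_i$. For every scale we store the pivots, the numbers $t_i$, the sets $X_i$ with their sums $\sum_{p\in X_i}a(p)$, and the set of leftover points.

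If the updated point is not a pivot, we only add it to, or remove it from, one set. If it is or becomes the $i$-th pivot, we restart from round $i$, as in [12, 17].

**Lemma 10.** *An update takes expected time $O(k^2+k\ell)$ per scale.*

After each update we apply Lemmas 8 and 6. The clusters are represented as lists of sets $X_i$, so the cluster of a given point can be found in constant time.

**Theorem 11.** *For every additive mergeable constraint there is a fully dynamic algorithm that maintains a feasible clustering of cost at most $128\,\mathrm{OPT}$, or correctly reports that no feasible clustering exists. Against an oblivious adversary, each update takes expected time $O\big((k^2+k\ell)\log(k\Delta)+k^5+k^3\ell\big)$.*

## 4 Algorithm with ratio $2+\epsilon$

We adapt the recursion of Gibson et al. [20], which cuts the metric randomly and guesses the few clusters that are cut. Under constraints, guessing the ball of a cluster does not reveal which points belong to the cluster. We therefore first pass to a clustering whose clusters have short exact descriptions. A *double ball* is the union of two balls, which may coincide, so there are at most $n^4$ double balls.

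**Lemma 12.** *There is a feasible clustering $\mathcal A$ of cost at most $2\,\mathrm{OPT}$ in which every cluster is a double ball.*

For the random cuts we use the partition of Calinescu, Karloff and Rabani [10], with the following bound.

**Lemma 13** (Mendel and Naor [22, Lemma 3.1]). *For a finite metric space $X$ and $\Lambda>0$, one can sample in polynomial time a partition of $X$ into pieces of diameter at most $\Lambda$ with the following property. For all $x\in X$ and $0<t\le\Lambda/8$, all points within distance $t$ of $x$ lie in one piece with probability at least $|X|^{-16t/\Lambda}$.*

We identify points at distance $0$ when we sample. For $n\ge2$, a set of diameter $w$ is then cut with probability at most $16(w/\Lambda)\ln n$. For $w>\Lambda/8$ this bound is trivial.

**The recursion.** Fix parameters $\eta>0$ and $s\in\mathbb N$. The procedure $\mathrm{Solve}(X,L)$ receives a nonempty set $X$ of diameter at most $L$. For each $k'\le k$ it returns the cheapest partition of $X$ into at most $k'$ feasible sets that it finds.

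It considers $\{X\}$ if $X\in\mathcal F$. If $L>\eta$, it also repeats the following $s$ times.

1. Sample a partition of $X$ by Lemma 13 with $\Lambda=L/2$.
2. Try every collection of at most $64\ln n$ pairwise disjoint feasible double balls contained in $X$. Make them clusters and remove them from the pieces.
3. For each such collection, call $\mathrm{Solve}(X',L/2)$ on every nonempty remaining piece $X'$. Combine the answers by dynamic programming over the number of clusters.

**Lemma 14.** *Let $X$ be the union of a subfamily $\mathcal A_X\subseteq\mathcal A$, and let $\mathrm{diam}(X)\le L\le2^h\eta$ for an integer $h\ge0$. With probability at least $1-h|X|2^{-s}$, $\mathrm{Solve}(X,L)$ finds a partition of $X$ into at most $|\mathcal A_X|$ feasible sets of cost at most $\mathrm{cost}(\mathcal A_X)+\eta|X|$.*

**Theorem 15.** *For every mergeable constraint and every $\epsilon\in(0,1)$, there is a randomized algorithm with running time $n^{O(\log n\cdot\log(n/\epsilon))}$ that returns a feasible clustering whose cost is at most $(2+\epsilon)\mathrm{OPT}$ with probability at least $1-1/n$.*

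## A Related work

This account covers the literature known to us and may miss very recent preprints.

**Sum of radii and diameters.** Charikar and Panigrahy [13] introduced the primal-dual method on balls and the guessing of the largest balls. Their ratio was improved by Friggstad and Jamshidian [18] and by Buchem et al. [9], who reached $3+\epsilon$ for radii. For lower bounds alone, the ratios for radii in [2, 9] are below our $4$.

Our reduce steps are close to the process in [9], where dual variables rise together with the Lagrange multiplier and clusters are connected components of tight balls. Our repair steps are moat growing [1, 21] with balls in place of edges. What we add is the use of moats to enforce an arbitrary mergeable constraint, and the chain of Lemma 3, which bounds diameters over the whole history of both kinds of steps.

**Fair clustering and mergeable constraints.** For $k$-center and $k$-median under fair representation, the algorithms of [7, 8] allow an additive violation of the constraints. We take the term "mergeable" from [3, 16] and use it for constraints on individual clusters. Capacities are not mergeable and are not covered by our results.

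The closest earlier work is [4]. It first builds small fair sets by a degree-constrained subgraph computation, then clusters them, and its analysis merges overlapping clusters. Merging overlapping clusters also appears in [11], and we use it in Lemmas 6 and 12.

**Dynamic clustering.** Restarting from a randomly chosen pivot is due to Chan et al. [12], and was carried over to sum-of-radii in [17]. Random ranks are used for $k$-center in [6]. The pivot process of Section 3 is a variant of the one in [17] in which all pivots have the same dual value.

## B Proofs for Section 2

### B.1 Proof of Lemma 1

A bought ball has positive rate, so it is split, and each step decreases $|\mathcal P|$. Afterwards the ball is never split again and has rate $0$. A reduce step unites feasible parts, so by mergeability all parts remain feasible.

For each center $c$, sort the points by distance from $c$ once. One scan of this list gives the rates of all balls centered at $c$, so a step takes time $O(n^2)$. We call the oracle once for each part that ever appears. Each step multiplies the common denominator of the loads by a rate, which is at most $n$, and all loads are at most $R$. Hence the numbers have polynomial length. ∎

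### B.2 Proof of Lemma 2

All balls $B_i^*$ have radius at most $R$, so the run uses them. We claim that whenever the current partition $\mathcal P$ is not a feasible clustering,
$$\sum_{i=1}^{k^*}\mathrm{rate}(B_i^*)\ge D.\tag{1}$$

Consider a repair step and an infeasible part $S$. By mergeability, $S$ is not a union of optimal clusters. So some $C_i^*$ meets both $S$ and $P\setminus S$. Then $B_i^*$ is split and $S$ contributes $1$ to its rate. Summing over all infeasible parts gives (1).

In a reduce step, the balls $B_i^*$ cover $P$. Hence $\sum_i(|\mathcal P[B_i^*]|-1)\ge|\mathcal P|-k^*\ge D$.

Since $D\ge1$, some rate is positive, and the run is not abandoned. Multiplying (1) by $\delta_j$ and summing over the steps gives
$$\sum_j\delta_jD_j\le\sum_i\mathrm{load}(B_i^*)\le\sum_i\mathrm{price}(B_i^*)\le\mathrm{OPT}-R.\qquad∎$$

### B.3 Proof of Lemma 3

If $u=v$, take $I=\emptyset$. Otherwise we undo the steps one by one. For $j=m,m-1,\dots,1$ we construct a sequence
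$$\sigma_j=(\{u\},Q_1,\dots,Q_q,\{v\}).$$
Its inner members are distinct balls $B_i\subseteq C$ with $j\le i<m$, and it satisfies the following invariant.

> (∗) Two members of $\sigma_j$ meet a common part of $\mathcal P_j$ if and only if they are consecutive.

The sequence $\sigma_m=(\{u\},\{v\})$ satisfies (∗). Suppose that $\sigma_{j+1}$ is given. Let $K\in\mathcal P_{j+1}$ be the union of the parts of $\mathcal P_j$ that meet $B_j$. All other parts of $\mathcal P_{j+1}$ are also parts of $\mathcal P_j$.

Since $\mathcal P_j$ refines $\mathcal P_{j+1}$, non-consecutive members of $\sigma_{j+1}$ meet no common part of $\mathcal P_j$. If every consecutive pair still meets a common part, set $\sigma_j=\sigma_{j+1}$.

Otherwise let $Q,Q'$ be consecutive members that meet no common part of $\mathcal P_j$. Both of them meet $K$. No third member meets $K$, because among any three members two are non-consecutive. In particular, $Q,Q'$ is the only such pair. We obtain $\sigma_j$ by inserting $B_j$ between $Q$ and $Q'$, and check (∗).

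- Each of $Q$ and $Q'$ meets a part of $\mathcal P_j$ inside $K$, and $B_j$ meets all these parts.
- Every part of $\mathcal P_j$ that meets $B_j$ lies inside $K$, so no other member meets it.
- $Q$ and $Q'$ are no longer consecutive, and they meet no common part.

Moreover, $K$ meets $Q\subseteq C$ and $\mathcal P_{j+1}$ refines $\mathcal P_m$. Hence $B_j\subseteq K\subseteq C$.

Let $I$ be the set of indices of the balls in $\sigma_1$. The parts of $\mathcal P_1$ are singletons, so consecutive members of $\sigma_1$ intersect. Each ball $B$ has diameter at most $2r(B)$, which gives property 1. The balls $B_i$ with $i\in I$ and $i\ge j$ are exactly the inner members of $\sigma_j$. By (∗), no part of $\mathcal P_j$ meets three members of $\sigma_j$, which gives property 2. ∎

### B.4 Proof of Lemma 4

For $C\in\mathcal P_m$ and $j<m$, define $w_j(C)$ as follows.

- If $j$ is a repair step, $w_j(C)$ is the number of infeasible parts of $\mathcal P_j$ inside $C$.
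- If $j$ is a reduce step, $w_j(C)$ is the number of parts of $\mathcal P_j$ inside $C$, minus $1$.

We have
$$\sum_{C\in\mathcal P_m}w_j(C)\le D_j.\tag{2}$$
For a repair step this holds with equality. If $j$ is a reduce step, then so is $m$ by Lemma 1. Hence $|\mathcal P_m|>k$, and the sum equals $|\mathcal P_j|-|\mathcal P_m|\le D_j$.

Fix $C$, choose $u,v\in C$ with $d(u,v)=\mathrm{diam}(C)$, and let $I$ be given by Lemma 3. Write $I_j=\{i\in I:i\ge j\}$. We claim that for all $j<m$,
$$\sum_{i\in I_j}\mathrm{rate}_j(B_i)\le2w_j(C).\tag{3}$$
These balls meet only parts inside $C$, and each part meets at most two of them. For a repair step this proves (3).

For a reduce step, let $N=w_j(C)+1$ be the number of parts inside $C$ and let $h=|I_j|$. The left side of (3) is at most $\min\{h,2\}N-h$. This is $0$ for $h=0$, it is $N-1$ for $h=1$, and it is at most $2N-2$ for $h\ge2$. So (3) holds here too.

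The price of $B_i$ equals its load at the end of step $i$. Therefore
$$\sum_{i\in I}\mathrm{price}(B_i)=\sum_{j<m}\delta_j\sum_{i\in I_j}\mathrm{rate}_j(B_i)\le2\sum_{j<m}\delta_jw_j(C).$$
Radius and price agree for every ball except $A$. By property 1,
$$\mathrm{diam}(C)\le4\sum_{j<m}\delta_jw_j(C)+\begin{cases}2R&\text{if }A\subseteq C,\\0&\text{otherwise.}\end{cases}$$
At most one part of $\mathcal P_m$ contains $A$. Summing over $C$ and applying (2) proves the lemma. ∎

### B.5 Proof of Theorem 5

Every run that is not abandoned ends with a feasible clustering. Consider the run with $A=B_1^*$. If $m=0$, its result has cost $0$.

Otherwise the last step unites the parts that meet $B_m$. The diameter of their union is at most the sum of their diameters plus $2r(B_m)\le2R$. By Lemmas 4 and 2, the final cost is at most
$$4(\mathrm{OPT}-R)+2R+2R=4\,\mathrm{OPT}.$$
There are at most $n^2$ runs, so Lemma 1 gives the running time. ∎

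## C Proofs for Section 3

### C.1 Proof of Lemma 6

Let $\mathcal H$ be the finest partition of $P$ that is refined both by $\mathcal S$ and by the optimal clustering. Its parts are unions of optimal clusters. So they are feasible, and there are at most $k$ of them.

Any two points of a part $H\in\mathcal H$ are joined by a chain of distinct cells and optimal clusters inside $H$ in which consecutive sets intersect. Hence $\mathrm{diam}(H)$ is at most the sum of the diameters of the cells and optimal clusters in $H$. This gives $\mathrm{cost}(\mathcal H)\le2\omega+2\,\mathrm{OPT}$.

The parts of $\mathcal H$ are also unions of cells. So $\mathcal H$ induces a feasible clustering of the representatives whose sum of radii is at most $2\omega+2\,\mathrm{OPT}$. Theorem 5 therefore returns one of cost at most $8\omega+8\,\mathrm{OPT}$.

Replacing representatives by cells increases the diameter of a cluster by at most twice the largest value $\max_{p\in S}d(c_S,p)$ among its cells $S$. In total this adds at most $2\omega$. ∎

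### C.2 Proof of Lemma 7

Let $t=\max\{1,\lceil2r(B)/z\rceil\}$, so that $t\le2r(B)/z+1$. Suppose that $p_i$ is the $t$-th pivot in $B$. All of $B$ is within distance $2r(B)\le tz$ of $p_i$, and hence $t_i\ge t$. Thus $U_{i+1}\cap B=\emptyset$, and $B$ receives no further pivot.

Summing over the balls $B_i^*$, which cover $P$, shows that there are at most $2\,\mathrm{OPT}/z+k$ pivots. If $z\ge\mathrm{OPT}/k$, the process would therefore never choose a $(3k+1)$-th pivot, so no point is left after $3k$ rounds. ∎

### C.3 Proof of Lemma 8

Let $z$ be the smallest successful scale and $M\le3k$ its number of pivots. Let $N_i$ be the set of pivots within distance $t_iz$ of $p_i$, so $|N_i|\ge t_i$.

Scan the indices in order of non-increasing $t_i$. If $N_i$ is disjoint from $N_h$ for all indices $h$ kept so far, keep $i$ and start a cell $X_i$ with representative $p_i$. Otherwise add $X_i$ to the cell of a kept index $h$ with $N_h\cap N_i\ne\emptyset$. By marking the pivots in the kept sets $N_h$, this takes time $O(k^2)$.

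In the second case, every $p\in X_i$ satisfies $d(p,p_h)\le2t_iz+t_hz\le3t_hz$. The kept sets $N_h$ are disjoint, so the kept numbers $t_h$ sum to at most $M$. By Lemma 7,
$$\omega\le3Mz\le6\,\mathrm{OPT}+3kz.$$

If $z>z_0$, then $z/2$ did not succeed. So $kz<2\,\mathrm{OPT}$ by Lemma 7, and $\omega\le12\,\mathrm{OPT}$. If $z=z_0$, then $t_iz\le3kz_0<1$ for all $i$. In this case every point of $X_i$ has distance $0$ from $p_i$, each $N_i$ equals $\{p_i\}$, and $\omega=0$. ∎

### C.4 Proof of Theorem 9

A round takes time $O(|U_i|+k)$, since $t_i$ can be found by counting how often each value $\lceil d(p_i,p_h)/z\rceil\le i$ occurs among $h\le i$. So each of the $O(\log(k\Delta))$ scales takes time $O(nk)$. Theorem 5 is then applied to at most $3k$ representatives. By Lemmas 6 and 8, the cost is at most $8\,\mathrm{OPT}+120\,\mathrm{OPT}$. ∎

### C.5 Proof of Lemma 10

Let $p$ be the updated point. Let $P^+$ be the point set that contains $p$, that is, the set after an insertion or before a deletion. Below, $p_i$ and $U_i$ refer to the process on $P^+$.

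If $p$ is not a pivot, then $P^+$ and $P^+\setminus\{p\}$ have the same pivots and the same numbers $t_i$. If $p=p_i$, the first $i-1$ rounds agree. One scan of the stored pivots, comparing distances and ranks, determines which case applies. The first case takes time $O(k+\ell)$.

In the second case we redo at most $\min\{3k,|U_i|\}$ rounds, each in time $O(|U_i|+k)$, and recompute the sums. This takes time $O((k+\ell)|U_i|)$.

The adversary is oblivious, so $P^+$ and $p$ do not depend on the ranks. Condition on $p_1,\dots,p_{i-1}$. This determines $U_i$, and the conditioning is invariant under permuting the ranks within $U_i$. Hence $p=p_i$ has conditional probability at most $1/|U_i|$. Each of the $3k$ values of $i$ thus contributes $O(k+\ell)$ to the expected time. ∎

### C.6 Proof of Theorem 11

We test whether $P\in\mathcal F$ using the sum of all vectors $a(p)$. If it is, then Lemmas 6 and 8 give the cost bound for every outcome of the ranks.

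Maintaining all scales takes expected time $O((k^2+k\ell)\log(k\Delta))$ by Lemma 10. When we apply Theorem 5 to the summary, we store the vector sum of each part and add these sums when parts are united. Each of the $O(k^2)$ runs then takes time $O(k^3+k\ell)$. ∎

## D Proofs for Section 4

### D.1 Proof of Lemma 12

Join every two points $a,b\in P$ by an interval of length $d(a,b)$. Let $G$ be the resulting space with its shortest-path distance, which extends $d$. We call the closed balls of $G$ *disks*.

Two intersecting disks with centers $x,x'$ and radii $r,r'$ lie in one disk of radius $r+r'$. To see this, note that $d(x,x')\le r+r'$. Let $y$ be the point at distance $\min\{r',d(x,x')\}$ from $x$ on a shortest path to $x'$. Then $d(y,x)\le r'$ and $d(y,x')\le r$, so $y$ is a suitable center.

Start with the optimal clusters and the disks that have the centers and radii of the balls $B_i^*$. While two disks intersect, replace them by one disk as above and unite their clusters. Every cluster stays feasible and stays inside its disk, and the radii always sum to $\mathrm{OPT}$. The final clustering $\mathcal A$ therefore has cost at most $2\,\mathrm{OPT}$.

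The final disks are disjoint, and the clusters cover $P$. So each cluster consists of exactly the points of $P$ in its disk. Suppose that this disk has radius $r$ and that its center lies on the interval between $a$ and $b$, at distance $t$ from $a$ along the interval. Then the cluster is
$$\{p:d(a,p)\le r-t\}\cup\{p:d(b,p)\le r-d(a,b)+t\}.$$
Each of these two sets is a ball or empty, and the cluster is nonempty. So it is a double ball. ∎

### D.2 Proof of Lemma 14

We use induction on $h$. The set $X$ is feasible by mergeability, and $\{X\}$ has cost at most $L$. This settles the cases $L\le\eta$ and $L\le\mathrm{cost}(\mathcal A_X)$, and in particular the case $h=0$.

Otherwise, the expected number of clusters of $\mathcal A_X$ that a sampled partition cuts is at most
$$\frac{32\ln n\cdot\mathrm{cost}(\mathcal A_X)}{L}<32\ln n.$$
By Markov's inequality, with probability at least $1-2^{-s}$ one of the $s$ samples cuts at most $64\ln n$ of them.

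Take the first such sample. By Lemma 12, the cut clusters form one of the collections that are tried. After their removal, each remaining piece is a union of clusters of $\mathcal A_X$ and has diameter at most $L/2\le2^{h-1}\eta$.

The pieces are disjoint. By induction, the calls on them all succeed, except with probability at most $(h-1)|X|2^{-s}$. Their solutions, together with the cut clusters, have the claimed number of sets and the claimed cost. The total failure probability is at most $h|X|2^{-s}$. ∎

### D.3 Proof of Theorem 15

First run the algorithm of Theorem 5 and let $W$ be the cost of its solution, so $\mathrm{OPT}\le W\le4\,\mathrm{OPT}$. If $W=0$, we are done.

Otherwise form the connected components of the graph that joins points at distance at most $2W$. Each component has diameter at most $L=2nW$. Each is also a union of clusters of $\mathcal A$, because these have diameter at most $2\,\mathrm{OPT}$. Set
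$$\eta=\frac{\epsilon W}{4n},\qquad h=\lceil\log_2(8n^2/\epsilon)\rceil,\qquad s=\lceil\log_2(hn^2)\rceil .$$
Call $\mathrm{Solve}(X,L)$ on every component $X$ and combine the answers by dynamic programming. Return the result, or the solution of cost $W$ if no cheaper one was found.

By Lemma 14, with probability at least $1-hn2^{-s}\ge1-1/n$ we obtain a feasible clustering of cost at most $2\,\mathrm{OPT}+n\eta\le(2+\epsilon)\mathrm{OPT}$. The recursion has depth at most $h$, and each call makes $s\cdot n^{O(\log n)}$ further calls. This gives the running time. ∎
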